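\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\real}{\mathbb{R}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\title{The exact scope of variable transformation for geometric ergodicity
in the random-walk Metropolis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Geyer [\textit{Ann. Statist.} \textbf{40} (2012) 3050--3076]
showed that an isotropic change of variable makes the random-walk Metropolis
sampler geometrically ergodic, under conditions on the gradient of the log
target density. We remove these conditions. For a density that is positive
almost everywhere, such a change of variable exists if and only if the density
is bounded by a continuous, integrable, spherically symmetric function. The
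proof uses a necessary and sufficient condition for geometric ergodicity of
the sampler itself, valid for every target density and every positive proposal
density. We give explicit transformations for targets with two-sided tail
bounds and show that their growth rates are optimal. Poisson regression with
conjugate priors, which Johnson and Geyer left open, needs no transformation.
In contrast, no one isotropic transformation serves all exponential families.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60J05, 65C05; secondary 60J22.

\noindent\textit{Key words and phrases.} Markov chain Monte Carlo, change of
variable, conductance, isoperimetric inequality, exponential family, Poisson
regression.

\section{Introduction}

An estimate computed by Markov chain Monte Carlo is useful only if its error
can be assessed, and the usual assessment relies on a central limit theorem.
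A reversible chain that is geometrically ergodic has one for every
square-integrable functional \citep{rr}. The random-walk Metropolis sampler is
reversible and can be run on any density, but it is often not geometrically
ergodic. \citet{jg} proposed to repair this by a change of variable. We
determine exactly when the repair is possible.

\subsection{The random-walk Metropolis algorithm}

Let $\pi$ be a probability density on $\real^k$. A \emph{proposal} is a
probability density $q$ on $\real^k$ with $q(z)=q(-z)$. We use the same letter
for a density and its measure, and write $\lambda$ for Lebesgue measure and
$B(x,R)$ for an open ball. On $\{\pi>0\}$ the sampler has kernel
\[
P(x,dy)=q(y-x)\min\Bigl(1,\frac{\pi(y)}{\pi(x)}\Bigr)\,dy+\bigl(1-a(x)\bigr)\delta_x(dy),
\]
where
\[
a(x)=\int q(z)\min\Bigl(1,\frac{\pi(x+z)}{\pi(x)}\Bigr)\,dz
\]
is the acceptance probability. It is \emph{geometrically ergodic} if there are
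$\rho<1$ and a finite function $M$ such that, in total variation,
\begin{equation}\label{eq:ge}
\|P^n(x,\cdot)-\pi\|\le M(x)\rho^n,\qquad n\ge1,
\end{equation}
for $\pi$-almost every $x$. For continuous, everywhere positive $\pi$ we shall
see that \eqref{eq:ge} then holds for every $x$. The letters $C$ and
$\varepsilon$ denote positive constants that may change from line to line.

\subsection{Geometric ergodicity and random-walk Metropolis}

Two necessary conditions are classical: $a$ must be essentially bounded away
from zero \citep{rt}, and $\pi$ must have an exponential moment \citep{jt}.
The classical sufficient conditions concern positive, continuously
differentiable $\pi$. Such a density is \emph{exponentially light} if
\[
\limsup_{|x|\to\infty}\frac{x}{|x|}\cdot\nabla\log\pi(x)<0,
\]
and \emph{super-exponentially light} if this limit is $-\infty$. It satisfies
the \emph{curvature condition} if
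\begin{equation}\label{eq:curv}
\limsup_{|x|\to\infty}\frac{x}{|x|}\cdot\frac{\nabla\pi(x)}{|\nabla\pi(x)|}<0.
\end{equation}
\citet{jh} characterized geometric ergodicity for super-exponentially light
densities and showed that, for them, \eqref{eq:curv} suffices.

To sample a density $\pi_\beta$ outside this class, \citet{jg} run the sampler
on
\begin{equation}\label{eq:change}
\pi_\gamma(\gamma)=\pi_\beta\bigl(h(\gamma)\bigr)\,|\det\nabla h(\gamma)|
\end{equation}
and apply $h$ to the output, which leaves total variation distances unchanged.
Here $h$ is a $C^1$ diffeomorphism of $\real^k$. We say that $h$
\emph{succeeds} with $q$ if the sampler for $\pi_\gamma$ with proposal $q$ is
geometrically ergodic. The map $h$ is \emph{isotropic} if
$h(\gamma)=f(|\gamma|)\gamma/|\gamma|$ for an increasing $f$ with $f(0)=0$.
In that case
\[
\det\nabla h(\gamma)=f'(r)\bigl(f(r)/r\bigr)^{k-1},\qquad r=|\gamma|>0 .
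\]
Johnson and Geyer use the isotropic maps $h_1$ and $h_2$ given by
\[
f_1(r)=r+(r-r_*)_+^p,\qquad
f_2(r)=\begin{cases} b^3er^3/6+ber/2, & r\le 1/b,\\ e^{br}-e/3, & r>1/b,\end{cases}
\]
where $r_*\ge0$, $p>2$ and $b>0$. For proposals bounded away from zero near
the origin, they prove that $h_1$ succeeds if $\pi_\beta$ is exponentially
light and satisfies \eqref{eq:curv}. They prove that $h_2\circ h_1$ succeeds
if, for some $\alpha,\alpha'>k$ and all large $|\beta|$,
\begin{equation}\label{eq:jg}
\frac{\beta}{|\beta|}\cdot\nabla\log\pi_\beta(\beta)\le-\frac{\alpha}{|\beta|}
\qquad\text{and}\qquad
|\nabla\log\pi_\beta(\beta)|\le\frac{\alpha'}{|\beta|}.
\end{equation}
A correction \citep{jgc} observes that \eqref{eq:curv} can fail for Poisson
regression with conjugate priors, and poses that model as an open problem.

Later work moves the sampler to a bounded space and obtains uniform
ergodicity. The stereographic sampler of \citet{ylr} covers
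$\pi_\beta(\beta)=O(|\beta|^{-2k})$, and that of \citet{glry} covers
$O(|\beta|^{-k-1})$. The widest range we know of is due to \citet{bm}, who
contract $\real^k$ onto a ball and cover positive continuous densities that
are $O(|\beta|^{-k-\varepsilon})$. All of these conditions are sufficient
only. Our main result gives a condition that is also necessary.

\begin{thm}\label{thm:main}
Let $\pi_\beta$ be a density on $\real^k$ that is positive almost everywhere.
The following are equivalent.
\begin{enumerate}
\item[(a)] Some isotropic diffeomorphism succeeds with some proposal.
\item[(b)] Some infinitely differentiable isotropic diffeomorphism succeeds
with every proposal.
\item[(c)] There is a continuous function $g$ on $[0,\infty)$ such that
$\pi_\beta(\beta)\le g(|\beta|)$ almost everywhere and
$\int_0^\infty g(s)s^{k-1}\,ds<\infty$.
\end{enumerate}
The map in \textup{(b)} can be taken to be the identity on any given ball. For
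continuous $\pi_\beta$, condition \textup{(c)} reads
\begin{equation}\label{eq:env}
\int_0^\infty s^{k-1}\max_{|\beta|=s}\pi_\beta(\beta)\,ds<\infty .
\end{equation}
\end{thm}

The idea is to let the transformation do two jobs. Johnson and Geyer use it to
lighten the tails, and the curvature condition has to be inherited from the
target. But if $f$ grows fast enough, the radial decay of $\pi_\gamma$
overwhelms any angular irregularity, and nearly every inward proposal is
accepted. Nothing then needs to be assumed about the contours of $\pi_\beta$.

In place of drift conditions we use conductance. The passage from isoperimetry
and overlapping transition laws to conductance comes from the theory of random
walks in convex bodies \citep{ls93}. It was developed for Metropolis samplers
by \citet{bc} and \citet{alpw}; see also \citet{lt} and \citet{power}. In
particular, \citet{alpw} obtain a spectral gap from an isoperimetric
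inequality and a lower bound on $a$. Part (iii) of Theorem~\ref{thm:crit}
below is a qualitative form of their result, and we follow their method of
proof. What that theorem adds is that isoperimetry at a single, arbitrarily
coarse, scale is both necessary and, for positive proposals, enough.

\section{Variable transformation}

\subsection{Peaks and bottlenecks}\label{sec:crit}

We first decide when the sampler is geometrically ergodic for a given density
$\pi$. Write $A^r$ for the set of points at distance less than $r$ from $A$.
The first of the following conditions excludes narrow peaks, and the second
excludes bottlenecks at scale $r$.
\begin{enumerate}
\item[(P)] There are $R<\infty$ and $c\in(0,1]$ such that, for $\pi$-almost
every $x$,
\[
\lambda\{y\in B(x,R):\pi(y)\ge c\,\pi(x)\}\ge c .
\]
\item[(I$_r$)] There is $\kappa>0$ such that
$\pi(A^r\setminus A)\ge\kappa\,\pi(A)$ for all Borel $A$ with $\pi(A)\le1/2$.
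\end{enumerate}

\begin{thm}\label{thm:crit}
Let $\pi$ be any density on $\real^k$ and $q$ any proposal.
\begin{enumerate}
\item[(i)] If the sampler is geometrically ergodic, then $\essinf_\pi a>0$ and
\textup{(I$_r$)} holds for some $r$. Also, $\essinf_\pi a>0$ implies
\textup{(P)}.
\item[(ii)] If $q>0$ almost everywhere, \textup{(P)} holds and
\textup{(I$_r$)} holds for some $r$, then the sampler is geometrically ergodic.
\item[(iii)] If $\essinf_\pi a>0$ and \textup{(I$_r$)} holds for every $r>0$,
then the sampler is geometrically ergodic.
\end{enumerate}
If $\pi$ is continuous and everywhere positive and the sampler is
geometrically ergodic, then the inequality in \textup{(P)} holds at every $x$,
and so does \eqref{eq:ge} with $M=C(1+\pi^{-1/2})$.
\end{thm}

Appendix~\ref{app:crit} contains the proof.

\begin{cor}\label{cor:iff}
If $q>0$ almost everywhere, the sampler is geometrically ergodic if and only
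if \textup{(P)} holds and \textup{(I$_r$)} holds for some $r$. Hence, if any
proposal gives a geometrically ergodic sampler for $\pi$, so does every
nondegenerate normal proposal.
\end{cor}

\begin{proof}
Combine (i) and (ii), and note that (P) and (I$_r$) do not involve $q$.
\end{proof}

\begin{cor}\label{cor:light}
Let $\pi$ be everywhere positive, and either exponentially light or
log-concave. For every proposal, the sampler is geometrically ergodic if and
only if $\inf a>0$. This is the case if $\pi$ satisfies \eqref{eq:curv} and
$q$ is positive almost everywhere near the origin.
\end{cor}

This too is proved in Appendix~\ref{app:crit}. Both kinds of density are known
to satisfy a Poincar\'e inequality \citep{bbcg}, so the corollary could also
be reached from that fact and the method of \citet{alpw}. It shows that the
map $h_1$ is superfluous in both results of Johnson and Geyer. In the first,
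the untransformed sampler is already geometrically ergodic. In the second,
their Theorems~3 and~5 show that $h_2$ produces an exponentially light density
with $\nabla\log\pi_\gamma$ bounded. That implies \eqref{eq:curv}, so $h_2$
alone succeeds.

\subsection{Isotropic functions}\label{sec:iso}

The next lemma is our substitute for the curvature condition. It asks that the
density inside a ball mostly dominate the density and the mass a little way
outside it.

\begin{lem}\label{lem:steep}
Let $\pi$ be positive almost everywhere and essentially bounded on bounded
sets. Let $w$ be a positive function such that $\pi(x)\le w(|x|)$ for almost
every $x$ outside some ball, and $\pi\{|x|\ge r\}\le w(r)$ for all large $r$.
Call $\delta>0$ admissible if, for some $c\in(0,1]$, the sets
\[
E_r=\{y:|y|\le r-\delta,\ \pi(y)<c\,w(r)\}
\]
satisfy $\lambda(E_r)\to0$ as $r\to\infty$. If some $\delta$ is admissible,
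the sampler is geometrically ergodic for every almost everywhere positive
proposal. If every $\delta$ is admissible, it is geometrically ergodic for
every proposal.
\end{lem}

Theorem~\ref{thm:main} is proved by building $f$, one shell at a time, so that
every $\delta$ is admissible for $\pi_\gamma$. The details are in
Appendix~\ref{app:iso}, together with the proofs of the lemma and of two
companion results. The first says that contracting onto a ball improves the
type of ergodicity but does not enlarge the class of targets.

\begin{cor}\label{cor:ball}
Condition \textup{(c)} of Theorem~\ref{thm:main} holds if and only if some
isotropic diffeomorphism from $B(0,1)$ onto $\real^k$ makes the sampler for
$\pi_\gamma$ with normal proposals uniformly ergodic, meaning that $M$ in
\eqref{eq:ge} can be taken constant.
\end{cor}

\begin{cor}\label{cor:any}
Let $\pi_\beta$ be positive almost everywhere. Some diffeomorphism of
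$\real^k$, isotropic or not, succeeds with some proposal if and only if
$\pi_\beta$ is bounded almost everywhere by a continuous integrable function.
In that case one diffeomorphism succeeds with every proposal.
\end{cor}

Positivity cannot be dropped from Theorem~\ref{thm:main}. Let $k=2$, and let
$\pi_\beta$ be proportional to $(1+|\beta_1|)^{-3}$ on the strip
$|\beta_2|\le1$ and zero elsewhere, so that (c) holds. If an isotropic $h$
succeeded, $\pi_\gamma$ would have an exponential moment, so $f$ would grow at
least exponentially. Then the support of $\pi_\gamma$, which is unbounded and
lies in $\{|\gamma_2|\le|\gamma|/f(|\gamma|)\}$, would be too thin for (P).

\subsection{Explicit transformations}\label{sec:explicit}

The map in Theorem~\ref{thm:main} depends on the target, but two fixed maps
cover large classes. One is $h_2\circ h_2$. The other is the isotropic map
$h_3$ given by
\[
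f_3(r)=r\quad(0\le r\le1),\qquad f_3(r+1)=\exp f_3(r)\quad(r\ge0).
\]
This is the generalized exponential function of \citet{co}. It is continuously
differentiable, with $f_3'\ge1$. Write $\exp_n$ and $\log_n$ for $n$-fold
iterates, and consider the following bounds, each required only for large
$s=|\beta|$:
\begin{align}
s^{-\alpha'}&\le\pi_\beta(\beta)\le s^{-\alpha},&& k<\alpha<\alpha',\label{eq:c1}\\
\exp(-s^{\alpha'})&\le\pi_\beta(\beta)\le\exp(-s^{\alpha}),&& 0<\alpha<\alpha',\label{eq:c2}\\
\frac1{\exp_n s}&\le\pi_\beta(\beta)\le\frac{1}{s^k\,\log_1s\cdots\log_{n-1}s\,(\log_ns)^2},&& n\ge1.\label{eq:c3}
\end{align}

\begin{thm}\label{thm:explicit}
Let $\pi_\beta$ be positive almost everywhere and bounded on bounded sets. If
\eqref{eq:c1} or \eqref{eq:c2} holds for some $\alpha,\alpha'$, put
$h=h_2\circ h_2$. If \eqref{eq:c3} holds for some $n$, put $h=h_3$. In either
case $h$ succeeds with every almost everywhere positive proposal, and
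$h\circ h_1$ succeeds with every proposal.
\end{thm}

Integration along rays shows that \eqref{eq:jg} implies \eqref{eq:c1}, with
slightly altered exponents. Theorem~\ref{thm:explicit} needs no derivatives,
and its maps do not depend on $\alpha$, $\alpha'$ or $n$. They grow very fast,
but they have to.

\begin{thm}\label{thm:growth}
Let $h$ be an isotropic diffeomorphism with radial function $f$.
\begin{enumerate}
\item[(i)] Fix one of \eqref{eq:c1} and \eqref{eq:c2}, and fix
$\alpha<\alpha'$. If $h$ succeeds, with some proposal, for every smooth
positive density satisfying that bound, then
$f(r)\ge\exp_2(\varepsilon r)$ for some $\varepsilon>0$ and all large $r$.
\item[(ii)] If $h$ succeeds, with some proposal, for every smooth positive
density satisfying \eqref{eq:c3} with $n=2$, then
$f(r)\ge f_3(\varepsilon r)$ for some $\varepsilon>0$ and all large $r$.
\end{enumerate}
\end{thm}

Both theorems are proved in Appendix~\ref{app:explicit}.

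\section{Examples}

\subsection{Generalized linear models}

\begin{thm}\label{thm:glm}
Let $x_1,\dots,x_n\in\real^k$, let $\varphi_1,\dots,\varphi_n:\real\to\real$
be convex, and suppose that
\[
\pi(\beta)\propto\exp\Bigl(-\sum_{i=1}^n\varphi_i(x_i\cdot\beta)\Bigr)
\]
is a probability density. If $q$ is positive almost everywhere near the
origin, the untransformed sampler is geometrically ergodic.
\end{thm}

\begin{proof}
The hyperplanes orthogonal to the nonzero $x_i$ cut $\real^k$ into finitely
many open cones. Given $\beta$, choose one of them, $K$, whose closure
contains $\beta$. For $z\in-K$, the numbers $s=x_i\cdot z$ and
$t=x_i\cdot\beta$ satisfy $st\le0$. So $0$ and $s+t$ lie between $s$ and $t$,
and convexity gives
$\varphi_i(s+t)+\varphi_i(0)\le\varphi_i(s)+\varphi_i(t)$. Summing over $i$
gives $\pi(\beta+z)/\pi(\beta)\ge\pi(z)/\pi(0)$. Therefore
\[
a(\beta)\ge\min_K\int_{-K}q(z)\min\Bigl(1,\frac{\pi(z)}{\pi(0)}\Bigr)\,dz>0 .
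\]
Since $\pi$ is log-concave, Corollary~\ref{cor:light} applies.
\end{proof}

The theorem covers Poisson, logistic and probit regression with flat, normal
or Laplace priors, whenever the posterior is proper. For Poisson regression it
also covers the conjugate priors of \citet{dy}, which only reweight the terms
$e^{x_i\cdot\beta}$ and add a linear term. This answers the question of
\citet{jgc}. Earlier, \citet{bj} studied Poisson regression with strongly
log-concave priors. The acceptance bounds of \citet{power}, for normal
proposals and Hessians controlled by the gradient, offer another route to
smooth models of this kind.

\subsection{A Poisson regression harmed by transformation}\label{sec:harm}

Suppose that $\pi_\gamma$ is continuous and positive, and that its sampler is
geometrically ergodic. Fix a coordinate $j$. For small $\eta$, the slab
$|\gamma_j|<\eta$ meets each ball of radius $R$ in volume at most $c/2$. So
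(P) gives
\begin{equation}\label{eq:slab}
\pi_\gamma(x)\le C\,\pi_\gamma\{\gamma\in B(x,R):|\gamma_j|\ge\eta\}
\qquad\text{for all }x .
\end{equation}
If $|x|=r$ is large and $h$ is isotropic, then $h$ maps the set on the right
into $\{|\beta_j|\ge t\}$, where
\begin{equation}\label{eq:t}
t=\eta f(r-R)/(r+R).
\end{equation}

Take three Poisson counts equal to one, with covariates $(1,0)$, $(-1,0)$ and
$(0,1)$, and a flat prior. Then
\[
\pi_\beta(\beta)\propto\exp\bigl(-e^{\beta_1}-e^{-\beta_1}-e^{\beta_2}+\beta_2\bigr).
\]
Let $h$ be one of $h_1$, $h_2$, $h_2\circ h_1$ and $h_2\circ h_2$, and apply
\eqref{eq:slab} with $x=(0,-r)$ and $j=1$. The Jacobian is bounded away from
zero, so the left side is at least $\varepsilon e^{-f(r)}$. The right side is
at most $C\exp(-e^t)$. Hence $f(r-R)\le Cr\log f(r)$ for large $r$, which is
false for all four maps. So each of them destroys the geometric ergodicity
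given by Theorem~\ref{thm:glm}. By Theorem~\ref{thm:explicit}, the faster map
$h_3$ succeeds with normal proposals.

\subsection{Exponential families and conjugate priors}

Suppose that an exponential family has natural parameter space $\real^k$.
Every proper conjugate posterior is then positive and log-concave, so it
decays exponentially and satisfies \eqref{eq:env}. Each such posterior is
therefore served by some isotropic map. But no map serves all of them.

\begin{thm}\label{thm:none}
Let $k\ge2$, and let $h$ be any isotropic diffeomorphism, possibly the
identity. There is an exponential family with natural parameter space
$\real^k$ that has a proper conjugate posterior for which $h$ succeeds with no
proposal. The same is true with a standard normal prior in place of the
conjugate prior.
\end{thm}

The construction is in Appendix~\ref{app:none}. With the identity map and the
normal prior, it gives a smooth, strongly log-concave density for which no
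random-walk Metropolis sampler is geometrically ergodic. So the assertion that
log-concavity and super-exponential lightness together suffice, which is
Theorem~1 with Proposition~1(ii) in the arXiv version of \citet{bj}, cannot
hold as stated.

\subsection{Regression with $t$ errors and flat priors}

Let $x_1,\dots,x_n$ span $\real^k$, let $\nu>0$, and consider the proper
posterior
\[
\pi_\beta(\beta)\propto\prod_{i=1}^n\bigl(1+(y_i-x_i\cdot\beta)^2/\nu\bigr)^{-(\nu+1)/2}.
\]
Let $d$ be the largest number of the $x_i$ orthogonal to a common unit vector.
By compactness, for every unit vector $u$ at least $n-d$ of the numbers
$|x_i\cdot u|$ exceed a fixed positive constant. For some $u$ the other $d$
vanish. Thus $\max_{|\beta|=s}\pi_\beta(\beta)$ has exact order
$s^{-(\nu+1)(n-d)}$. By Theorem~\ref{thm:main}, some isotropic map succeeds if
and only if
\[
(\nu+1)(n-d)>k .
\]
In that case \eqref{eq:c1} holds, and $h_2\circ h_2$ succeeds with normal
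proposals.

A product of $k\ge2$ standard $t$ densities has $n=k$ and $d=k-1$, so the
condition is $\nu>k-1$. In particular, no isotropic map succeeds for two
independent Cauchy variables, although they have moments of every order below
one. By Corollary~\ref{cor:ball}, no isotropic contraction onto a ball gives
uniform ergodicity either.

Even when $\nu>k-1$, the map $h_2\circ h_1$ fails for this product. Apply
\eqref{eq:slab} with $x=(r,0,\dots,0)$ and $j=2$. On the set there, both
$|\beta_1|$ and $|\beta_2|$ are at least the $t$ of \eqref{eq:t}. So the right
side is at most $Ct^{-2\nu}$, whose logarithm is asymptotic to $-2\nu br^p$.
The logarithm of the left side is asymptotic to $(k-1-\nu)br^p$, which is a
contradiction.

\section{Discussion}

For exponentially light or log-concave targets, only the acceptance
probability needs checking, and a transformation can do harm
(Section~\ref{sec:harm}). For heavy tails, what matters is the largest value
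of the density on each sphere, and moments are no guide. When \eqref{eq:env}
fails, an isotropic map cannot help, and one must use a map adapted to the
directions of slow decay. For a product of $t$ densities, applying $h_2$ to
each coordinate is the obvious choice.

Our results have three limitations. They are qualitative, and say nothing
about the dependence of $\rho$ on the dimension. The maps in
Theorem~\ref{thm:explicit}, especially $h_3$, quickly overflow floating-point
arithmetic; Theorem~\ref{thm:growth} shows that no slower isotropic map covers
the same classes. Finally, for a fixed proposal that vanishes on a set of
positive measure, Theorem~\ref{thm:crit} leaves a gap between (I$_r$) for some
$r$ and (I$_r$) for all $r$, which we have not closed. This gap does not
affect Theorem~\ref{thm:main}.

\appendix

\section{Proofs from Section~\ref{sec:crit}}\label{app:crit}

We use two elementary facts. Since $q$ is integrable,
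\begin{equation}\label{eq:u1}
\sup\{q(E):\lambda(E)\le\eta\}\to0\qquad\text{as }\eta\to0 .
\end{equation}
If a function $v$ is positive almost everywhere on a ball $B$, then
\begin{equation}\label{eq:u2}
\lambda\{z\in B:v(z)<t\}\to0\qquad\text{as }t\downarrow0 .
\end{equation}
In particular, if $q$ is positive almost everywhere on $B$, then the subsets
of $B$ of a given positive volume have $q$-measure bounded away from zero.

The operator $P$ is self-adjoint on the space $L^2_0(\pi)$ of functions with
mean zero. Let $\rho_0$ be its norm there. For a kernel $Q$ reversible with
respect to $\pi$, put
\[
F_Q(A)=\int_AQ(x,A^c)\,\pi(dx)=F_Q(A^c).
\]
The Cheeger inequality of \citet[Theorem~2.1]{lawler} implies that if
$F_Q(A)\ge\Phi\,\pi(A)$ whenever $\pi(A)\le1/2$, then the spectrum of $Q$ on
$L^2_0(\pi)$ lies in $[-1,1-\Phi^2/8]$.

The equivalence in the next lemma is standard \citep{rr}. We give a proof
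because we need to know the exceptional set.

\begin{lem}\label{lem:gap}
The sampler is geometrically ergodic if and only if $\rho_0<1$. In that case,
with $a_0=(1-\rho_0)/2$,
\begin{equation}\label{eq:flow}
F_P(A)\ge a_0\,\pi(A)\qquad\text{whenever }\pi(A)\le1/2 ,
\end{equation}
the set $X_0=\{\pi>0,\ a\ge a_0\}$ has $\pi$-measure one, and \eqref{eq:ge}
holds on $X_0$ with $M=C(1+\pi^{-1/2})$.
\end{lem}

\begin{proof}
Assume \eqref{eq:ge}, where we may take $M$ measurable. If $\phi$ is bounded,
has mean zero and vanishes outside a set on which $M$ is bounded, then
$\langle\phi,P^{2n}\phi\rangle=O(\rho^{2n})$. So the spectral measure of
$\phi$ is carried by $[-\rho,\rho]$, and $\|P\phi\|_2\le\rho\|\phi\|_2$. Such
functions are dense in $L^2_0(\pi)$, so $\rho_0\le\rho$.

Now assume $\rho_0<1$, and let $\phi=1_A-\pi(A)$. Then
\[
F_P(A)=\langle\phi,(I-P)\phi\rangle\ge(1-\rho_0)\pi(A)\pi(A^c),
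\]
which gives \eqref{eq:flow}. Since $F_P(A)\le\int_Aa\,d\pi$ and $\pi$ has no
atoms, $\pi(X_0)=1$. A chain started in $X_0$ stays there, because the law of
an accepted move is absolutely continuous with respect to $\pi$.

Choose $N$ with $\int(q-N)_+\le a_0/2$. Write $P=P_1+U$, where
\[
P_1(x,dy)=\min\bigl(q(y-x),N\bigr)\min\bigl(1,\pi(y)/\pi(x)\bigr)\,dy .
\]
Put $W=\pi^{-1/2}$ and $\theta=1-a_0/2$, and note that $\min(1,t)\le t^{1/2}$.
This inequality gives $UW\le(1-a+a_0/2)W\le\theta W$ on $X_0$, where also
$U1\le\theta$. It also shows that the density of $P_1(x,\cdot)$ with respect
to $\pi$ has $L^2(\pi)$ norm at most $N^{1/2}W(x)$. From
$P^n=U^n+\sum_{j<n}U^jP_1P^{n-1-j}$ we obtain, for $x\in X_0$ and every Borel
set $A$,
\[
|P^n\phi(x)|\le\theta^n+N^{1/2}W(x)\sum_{j=0}^{n-1}\theta^j\rho_0^{\,n-1-j}.
\]
This is \eqref{eq:ge}, for any $\rho$ with $\max(\theta,\rho_0)<\rho<1$.
\end{proof}

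\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(i) Let $a_0>0$, and choose $R$ with $q\{|z|\ge R\}\le a_0/3$. Suppose that
$a(x)\ge a_0$, and put $G=\{y\in B(x,R):\pi(y)\ge a_0\pi(x)/3\}$. Then
$a(x)\le 2a_0/3+q(G-x)$, so $q(G-x)\ge a_0/3$. By \eqref{eq:u1}, $\lambda(G)$
is bounded away from zero, uniformly in $x$. Thus the inequality in (P) holds,
with fixed constants, wherever $a\ge a_0$.

If the sampler is geometrically ergodic, take $a_0$ from Lemma~\ref{lem:gap}.
Splitting the integral according to whether $|y-x|\ge R$ gives
\[
F_P(A)=\int_A\int_{A^c}q(y-x)\min\bigl(\pi(x),\pi(y)\bigr)\,dy\,dx
\le\frac{a_0}3\pi(A)+\pi(A^R\setminus A).
\]
With \eqref{eq:flow}, this proves (I$_R$). If $\pi$ is continuous and
positive, then $a$ is continuous by dominated convergence, so $X_0=\real^k$.
This proves the last sentence of the theorem.

(ii) and (iii). We claim that there are $r,\eta>0$ and a set $X_1$ of
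$\pi$-measure one such that (I$_r$) holds and
\begin{equation}\label{eq:overlap}
\|P(x,\cdot)-P(y,\cdot)\|\le1-\eta,\qquad x,y\in X_1,\ |x-y|<r .
\end{equation}
Here $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. Suppose that
$\pi(x)\ge\pi(y)>0$. Both $P(x,\cdot)$ and $P(y,\cdot)$ dominate the measure
\[
\min\bigl(q(z-x),q(z-y)\bigr)\min\bigl(1,\pi(z)/\pi(x)\bigr)\,dz ,
\]
so it is enough to bound its mass from below.

In case (iii), the mass is at least $a(x)-\int|q(z-x)-q(z-y)|\,dz$.
Translation is continuous in $L^1$, so a small $r$ will do. In case (ii), take
an $r$ for which (I$_r$) holds. By \eqref{eq:u2}, choose $t>0$ with
$\lambda\{z\in B(0,R+r):q(z)<t\}\le c/4$. The set in (P) at $x$ then has a
subset of volume at least $c/2$ on which both $q(z-x)$ and $q(z-y)$ are at
least $t$. So the mass is at least $tc^2/2$. The claim follows.

A Markov kernel does not increase total variation distance, so
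\eqref{eq:overlap} also holds for $Q=P^2$. Let $\pi(A)\le1/2$, and put
\[
S_1=\{x\in A\cap X_1:Q(x,A^c)<\eta/2\},\qquad
S_2=\{x\in A^c\cap X_1:Q(x,A)<\eta/2\}.
\]
By Markov's inequality, $\pi(A\setminus S_1)$ and $\pi(A^c\setminus S_2)$ are
each at most $2F_Q(A)/\eta$. By \eqref{eq:overlap}, $S_1^r$ does not meet
$S_2$. Hence (I$_r$) gives $\kappa\,\pi(S_1)\le4F_Q(A)/\eta$, and so
\[
\pi(A)\le(4/\kappa+2)F_Q(A)/\eta .
\]
The Cheeger inequality for $P^2$ now gives $\rho_0^2<1$, and
Lemma~\ref{lem:gap} completes the proof.
\end{proof}

The following lemma lets us check (I$_r$) only on sets far from the origin.

\begin{lem}\label{lem:cubes}
Let $\pi$ be positive almost everywhere, and let $r,r_0>0$. There is $\mu>0$
such that $\pi(A^r\setminus A)\ge\mu$ whenever $\pi(A)\le1/2$ and $A$ meets
$B(0,r_0)$.
\end{lem}

\begin{proof}
Take a cube that contains $B(0,r_0)$ and has $\pi$-measure at least $3/4$.
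Divide it into finitely many closed cubical cells of diameter less than $r/2$.
Let $\mu$ be the minimum of $1/4$ and the $\pi$-measures of the cells. Suppose
that $\pi(A^r\setminus A)<\mu$. If $A$ meets a cell, every adjacent cell lies
in $A^r$, and so must meet $A$. It follows that all the cells lie in $A^r$.
Then $\pi(A^r\setminus A)\ge1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:light}]
Fix $s>0$, and put $Sx=x-sx/|x|$. There is $\varepsilon>0$ such that
$\pi(Sx)\ge e^{\varepsilon s}\pi(x)$ for large $|x|$. For exponentially light
$\pi$, this follows by integration along the ray. For log-concave $\pi$, put
$V=-\log\pi$. Integrability implies $V(y)-V(0)\ge\varepsilon|y|$ for large
$|y|$, and convexity gives $V(x)-V(Sx)\ge s\,(V(Sx)-V(0))/|Sx|$.

The map $S$ is injective on $\{|x|>s\}$, and its Jacobian $(1-s/|x|)^{k-1}$
tends to one. So $\pi(SA)\ge e^{\varepsilon s/2}\pi(A)$ for all $A$ outside a
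large ball. Since $SA\subset A^{2s}$, this and Lemma~\ref{lem:cubes} give
(I$_{2s}$). As $s$ is arbitrary and $a$ is continuous, the first assertion
follows from Theorem~\ref{thm:crit}.

For the second we use the cone argument of \citet{jh}. Suppose that the inner
product in \eqref{eq:curv} is at most $-\varepsilon$ far from the origin. Let
$|x|$ be large, and let $\xi$ be a unit vector within $\varepsilon/2$ of
$x/|x|$. For $y\in B(x,1)$, $\xi$ is within $\varepsilon$ of $y/|y|$, so
$\xi\cdot\nabla\pi(y)\le0$. Hence $\pi(x-t\xi)\ge\pi(x)$ for $0<t<1$. The
increments $-t\xi$ fill a truncated cone of fixed shape, whose $q$-measure is
bounded away from zero by \eqref{eq:u2}. On bounded sets, $a$ is continuous
and positive.
\end{proof}

\section{Proofs from Section~\ref{sec:iso}}\label{app:iso}

\begin{proof}[Proof of Lemma~\ref{lem:steep}]
We first show that an admissible $\delta$ gives (I$_{4\delta}$). Let $A$ be
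nonempty with $\pi(A)\le1/2$, and put $r=\inf_{x\in A}|x|$. By
Lemma~\ref{lem:cubes} we may assume that $r$ is large. Choose $x\in A$ with
$|x|<r+\delta$, and let $B=B(x-3\delta x/|x|,\delta)$. This ball lies in
$B(0,r-\delta)$ and in $A^{4\delta}\setminus A$. For large $r$,
\[
\pi(B)\ge c\,w(r)\bigl(\lambda(B)-\lambda(E_r)\bigr)\ge c\,\lambda(B)\,\pi(A)/2 ,
\]
as required.

Next we bound $a$. For a unit vector $u$, put
$D_u=\{z:|z|\le R,\ z\cdot u\le-2\delta\}$. In both cases of the lemma we can
choose $R$ and an admissible $\delta$ with $\inf_uq(D_u)>0$. If $q>0$ almost
everywhere, take any admissible $\delta$ and $R=4\delta$, and use
\eqref{eq:u2}. Otherwise choose $R$ with $q\{|z|>R\}\le1/6$. By
\eqref{eq:u1}, choose $\delta$ so small that each slab
$\{|z|\le R,\ |z\cdot u|<2\delta\}$ has $q$-measure at most $1/6$. By symmetry,
$q(D_u)\ge1/3$.

If $x=ru$ with $r\ge R^2/(2\delta)$ and $z\in D_u$, then
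$|x+z|^2\le r^2-4\delta r+R^2\le(r-\delta)^2$. So, for almost every $x$ with
$r$ large,
\[
a(x)\ge c\,\bigl(q(D_u)-q(E_r-x)\bigr).
\]
By \eqref{eq:u1}, this is bounded away from zero outside some ball $B(0,r_0)$.

Inside that ball, $\pi\le C$ almost everywhere. Choose $R'$ with
$q\{|z|\ge R'\}\le1/4$. By \eqref{eq:u1} and \eqref{eq:u2}, choose $t>0$ such
that every translate of $\{y\in B(0,r_0+R'):\pi(y)<t\}$ has $q$-measure at
most $1/4$. Then $a\ge\min(1,t/C)/2$ almost everywhere on $B(0,r_0)$. Thus
$\essinf_\pi a>0$, and Theorem~\ref{thm:crit} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a).

\emph{(a) implies (c).} By Theorem~\ref{thm:crit}, $\pi_\gamma$ satisfies (P)
and some (I$_r$). Taking $A=\{|\gamma|\ge t+r\}$ with $t$ large gives
$\pi_\gamma\{|\gamma|>t\}\ge(1+\kappa)\pi_\gamma(A)$. So
\begin{equation}\label{eq:tail}
\pi_\gamma\{|\gamma|\ge t\}\le Ce^{-\varepsilon t},\qquad t\ge0 .
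\end{equation}
Condition (P) implies
\begin{equation}\label{eq:peak}
\pi_\gamma(\gamma)\le c^{-2}\,\pi_\gamma\bigl(B(\gamma,R)\bigr)
\end{equation}
for $\pi_\gamma$-almost every $\gamma$, and hence Lebesgue almost everywhere.
Together these give $\pi_\gamma(\gamma)\le Ce^{-\varepsilon|\gamma|}$ almost
everywhere, that is,
\begin{equation}\label{eq:major}
\pi_\beta(\beta)\le C\exp\bigl(-\varepsilon|h^{-1}(\beta)|\bigr)\,|\det\nabla h^{-1}(\beta)|
\qquad\text{almost everywhere.}
\end{equation}
The right side is continuous and integrable, and it depends only on $|\beta|$
because $h$ is isotropic.

\emph{(c) implies (b).} Replacing $g$ by a smooth function between $g$ and
$g+e^{-s}$, we may assume that $g$ is smooth and positive. Put
$T(s)=\int_s^\infty g(t)t^{k-1}\,dt$. We shall construct a smooth decreasing
bijection $u:(0,\infty)\to(0,T(0))$ with $u'<0$, and set $f=T^{-1}\circ u$.
Since $g(f)f^{k-1}f'=-u'$, we shall have
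\begin{equation}\label{eq:u}
\pi_\gamma(\gamma)\le\frac{|u'(|\gamma|)|}{|\gamma|^{k-1}}\quad\text{almost everywhere},
\qquad\pi_\gamma\{|\gamma|\ge r\}\le\sigma\,u(r),
\end{equation}
where $\sigma$ is the area of the unit sphere.

Fix any $r_0\ge1$, and put $r_n=r_0+\sqrt n$ and $u_1=T(r_0)/2$. Choose smooth
functions $\psi_n$ on $(0,\infty)$ as follows.
\begin{itemize}
\item $\psi_0=T-u_1$ on $(0,r_0]$, $\psi_0'<0$ on $(0,r_2)$, and $\psi_0=0$ on
$[r_2,\infty)$.
\item For $n\ge1$, $\psi_n=1$ on $(0,r_n]$, $\psi_n'<0$ on $(r_n,r_{n+2})$,
and $\psi_n=0$ on $[r_{n+2},\infty)$.
\end{itemize}
For numbers $0<u_{n+1}\le u_n/2$, still to be chosen, let
\[
u=\psi_0+\sum_{n\ge1}(u_n-u_{n+1})\psi_n .
\]
On $(0,r_n]$ the terms with index at least $n$ add up to the constant $u_n$.
So $u$ is smooth, and its restriction to $(0,r_n]$ depends only on
$u_1,\dots,u_n$. Moreover $u'<0$, $u$ tends to zero at infinity, and $u=T$ on
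$(0,r_0]$. Thus $h$ is a smooth isotropic diffeomorphism, equal to the
identity on $B(0,r_0)$.

Put $\varepsilon_0=1$, and suppose that $u_1,\dots,u_n$ and
$\varepsilon_{n-1}$ have been chosen. Then $\pi_\gamma$ is determined on
$B(0,r_n)$, and is positive almost everywhere there. By \eqref{eq:u2}, choose
$0<\varepsilon_n\le\varepsilon_{n-1}/2$ with
\begin{equation}\label{eq:quant}
\lambda\{\gamma\in B(0,r_n):\pi_\gamma(\gamma)<\varepsilon_n\}\le1/n .
\end{equation}
Then choose $0<u_{n+1}\le u_n/2$ with
$u_{n+1}(1+\sup|\psi_{n+1}'|)\le\varepsilon_n$.

For $r\ge r_{n+2}$, only the terms of $u$ with index greater than $n$ are
nonzero. Hence
\[
u(r)\le u_{n+1}\le\varepsilon_n,\qquad
|u'(r)|\le\sum_{j>n}\varepsilon_{j-1}\le2\varepsilon_n .
\]
By \eqref{eq:u}, Lemma~\ref{lem:steep} applies to $\pi_\gamma$ with
$w(r)=(2+\sigma)\varepsilon_n$ for $r_{n+2}\le r<r_{n+3}$. Take
$c=1/(2+\sigma)$ and any $\delta>0$. For large $n$ we have
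$r_{n+3}-r_n<\delta$, so for these $r$ the set $E_r$ lies in the set in
\eqref{eq:quant}. Every $\delta$ is therefore admissible, which proves (b).

Finally, if $\pi_\beta$ is continuous, then $\max_{|\beta|=s}\pi_\beta(\beta)$
is continuous in $s$, and it is the smallest possible $g$. This gives
\eqref{eq:env}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Assume (c), and define $T$ as above. Take a smooth decreasing bijection
$u:(0,1)\to(0,T(0))$ that equals $T$ near zero and has a bounded, negative
derivative. Put $f=T^{-1}\circ u$. By \eqref{eq:u}, $\pi_\gamma\le C$ almost
everywhere. Wherever $0<\pi_\gamma(\gamma)\le C$, we have
$P(\gamma,\cdot)\ge C^{-1}\min_{|z|\le2}q(z)\,\pi_\gamma(\cdot)$. This is
Doeblin's condition, which gives uniform ergodicity.

Conversely, if the sampler on the ball is geometrically ergodic, then
\eqref{eq:peak} gives $\pi_\gamma\le C$ almost everywhere. So
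$\pi_\beta\le C|\det\nabla h^{-1}|$. The right side is continuous and
spherically symmetric, with integral $C\lambda(B(0,1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
The proof of \eqref{eq:major} did not use isotropy, so it gives necessity. For
sufficiency, we may take the bounding function to be smooth and positive. By
the theorem of \citet{gs}, any two smooth positive functions on $\real^k$,
$k\ge2$, with the same finite integral are related as in \eqref{eq:change} by
a smooth diffeomorphism. For $k=1$ the same follows from their distribution
functions. So some diffeomorphism turns $\pi_\beta$ into a density bounded by
a multiple of $e^{-|x|^2}$. Apply Theorem~\ref{thm:main} to that density, and
compose the two maps.
\end{proof}

\section{Proofs from Section~\ref{sec:explicit}}\label{app:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write $r=|\gamma|$. In each case we shall find constants $L$ and $\theta>1$
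and a positive increasing function $\Lambda$ such that, for large $r$,
\begin{equation}\label{eq:sandwich}
\Lambda(r)\le-\log\pi_\gamma(\gamma)\le\Lambda(r+L),\qquad\Lambda(r+1)\ge\theta\Lambda(r).
\end{equation}

For $f=f_2\circ f_2$, we have $\log f(r)=be^{br}+O(1)$ and
$\log\det\nabla h(\gamma)=k\log f(r)+O(r)$. Under \eqref{eq:c1}, it follows
that
\[
(\alpha-k)be^{br}-O(r)\le-\log\pi_\gamma(\gamma)\le(\alpha'-k)be^{br}+O(r),
\]
and we take $\Lambda(r)=(\alpha-k)be^{br}/2$. Under \eqref{eq:c2},
$-\log\pi_\gamma$ lies between $f(r)^\alpha/2$ and $2f(r)^{\alpha'}$, and we
take $\Lambda(r)=\exp(\alpha be^{br}/2)$.

For $f=f_3$, we have $\log_jf(r)=f(r-j)$ and $f'(r)=f(r)f'(r-1)$ for large
$r$. Since $t^3\le e^t$ for $t\ge5$, the second identity gives
$f'(r)\le Cf(r)^{3/2}$ for large $r$, by induction over unit intervals. The
upper bound in \eqref{eq:c3} therefore yields
\[
\pi_\gamma(\gamma)\le\frac{f'(r-n)}{f(r-n)^2}\le Cf(r-n)^{-1/2}\le\exp\bigl(-f(r-n-2)\bigr).
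\]
The Jacobian is at least one, so the lower bound yields
$\pi_\gamma(\gamma)\ge1/f(r+n)=\exp(-f(r+n-1))$. We take
$\Lambda(r)=f(r-n-2)$ and $L=2n+1$.

Now let $\tilde h$ be the identity or $h_1$, with radial function $\tilde f$.
Let $\tilde\pi$ be the density obtained from $\pi_\beta$ by $h\circ\tilde h$.
The Jacobian of $\tilde h$ is at least one and grows at most polynomially,
while $\Lambda$ grows at least exponentially. So, by \eqref{eq:sandwich},
Lemma~\ref{lem:steep} applies to $\tilde\pi$ with
\[
w(r)=C\exp\bigl(-\Lambda(\tilde f(r))/2\bigr),\qquad C\ge1 .
\]
Choose an integer $j$ with $\theta^j\ge2$, and a large $r_0$. For
$r_0\le|\gamma|\le r-\delta$,
\[
\tilde\pi(\gamma)\ge\exp\bigl(-\Lambda(\tilde f(r-\delta)+L)\bigr)\ge w(r)/C,
\]
provided that $\tilde f(r)-\tilde f(r-\delta)\ge L+j$. For the identity, this
holds with $\delta=L+j$. For $h_1$, it holds for every $\delta$ when $r$ is
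large. With $c=1/C$, the set $E_r$ then lies in $B(0,r_0)$. Its volume tends
to zero by \eqref{eq:u2}, because $w(r)\to0$.
\end{proof}

Theorem~\ref{thm:growth} follows from a general bound.

\begin{lem}\label{lem:growth}
Let $\pi_0\le\pi_1$ be smooth, positive, integrable, spherically symmetric
functions, and put $T_i(s)=\int_{|\beta|\ge s}\pi_i$. Suppose that an
isotropic $h$ succeeds, with some proposal, for every smooth density
proportional to a function between $\pi_0$ and $\pi_1$. Then there is $N$ such
that, for each $\theta\in(0,1)$,
\[
T_1\bigl(f(r+N)\bigr)\le T_0\bigl(f(r)\bigr)^\theta\qquad\text{for all large }r .
\]
\end{lem}

\begin{proof}
Put $t_i=T_i\circ f$, and let $p(r)$ be the value of
$\pi_1(h(\gamma))\det\nabla h(\gamma)$ when $|\gamma|=r$. We claim that, for
some $N$, $p(r)\le Nt_0(r-N)$ for all large $r$.

If not, there are $r_n>r_{n-1}+n+1$, starting from $r_0=0$, with
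$p(r_n)>n\,t_0(r_n-n)$. Let $\gamma_n=(r_n,0,\dots,0)$. Choose smooth
functions $0\le\chi_n\le1$ with $\chi_n(h(\gamma_n))=1$, supported in
$\{f(r_n-1)<|\beta|<f(r_n+1)\}$, and so narrow that
$\int\chi_n\pi_1\le2^{-n}t_0(r_n)$. Consider the unnormalized density
$\pi_\beta=\pi_0+(\pi_1-\pi_0)\sum_n\chi_n$. It has
$\pi_\gamma(\gamma_n)=p(r_n)$, while
\[
\pi_\gamma\bigl(B(\gamma_n,n)\bigr)\le t_0(r_n-n)+\sum_{j\ge n}2^{-j}t_0(r_j)\le2t_0(r_n-n).
\]
This contradicts \eqref{eq:peak}, which holds at every point because
$\pi_\gamma$ is continuous and positive. The claim follows.

Since $-t_1'(r)=\sigma r^{k-1}p(r)$ and $t_0$ is decreasing, the claim gives
\[
t_1(r+N)\le\sigma N\,t_0(r)^\theta\int_r^\infty(s+N)^{k-1}t_0(s)^{1-\theta}\,ds .
\]
The map $h$ succeeds for $\pi_0$, so $t_0$ decays exponentially by
\eqref{eq:tail}. The integral therefore tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
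(i) Choose $\alpha<\alpha_1<\alpha_0<\alpha'$. For large $s=|\beta|$, let
$\pi_i=s^{-\alpha_i}$ in the case of \eqref{eq:c1}, and
$\pi_i=\exp(-s^{\alpha_i})$ in the case of \eqref{eq:c2}. Then $-\log T_i(s)$
is asymptotic to $(\alpha_i-k)\log s$ or to $s^{\alpha_i}$, respectively. In
both cases Lemma~\ref{lem:growth}, with $\theta$ close to one, gives
$\tau>1$ such that $\log f(r+N)\ge\tau\log f(r)$ for large $r$. Iterating this
proves (i).

(ii) Let $\pi_0=e^{-s}$ and $\pi_1=s^{-k-1}$ for large $s$.
Lemma~\ref{lem:growth} with $\theta=3/4$ gives $f(r+N)\ge\exp(f(r)/2)$, and
hence $f(r+2N)\ge\exp f(r)$, for $r$ at least some $r_0$. So
$f(r_0+2Nj)\ge\exp_j(0)=f_3(j)$ for every $j\ge1$, and (ii) follows by
monotonicity.
\end{proof}

\section{Proof of Theorem~\ref{thm:none}}\label{app:none}

For constants $A_n\ge1$ and $L_n\ge2L_{n-1}$, with $L_0=1$, put
\[
Z(\beta)=1+\sum_{i=1}^k2\cosh\beta_i+\sum_{n\ge1}\sum_{\pm}
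\exp\bigl(A_n(n\beta_1/L_n\pm\beta_2-n)\bigr).
\]
On a bounded set, the $n$th exponent is at most $-n/2$ for large $n$. So $Z$
is the everywhere finite Laplace transform of a discrete measure, and $\log Z$
is the cumulant function of an exponential family. With a flat prior and the
single observation $0$, the posterior is $\pi_\beta\propto1/Z$. It is smooth
and positive, and it is proper because $Z(\beta)\ge\exp(\max_i|\beta_i|)$.

We choose the constants inductively, so that $\pi_\gamma$ has a narrow peak at
$\gamma_n=(r_n,0,\dots,0)$, where $L_n=f(r_n)$. Suppose that those with index
below $n$ have been chosen. For $r>n$ and $\eta\ge0$, let $S(r,\eta)$ be the
set of $\gamma$ within distance $n$ of $(r,0,\dots,0)$ such that
$\beta=h(\gamma)$ satisfies
\[
n\beta_1/f(r)+|\beta_2|-n\le\eta .
\]
Multiplying by $|\gamma|/f(|\gamma|)$ shows that, for $\gamma\in S(r,0)$,
\begin{align*}
|\gamma_2|&\le n|\gamma|\Bigl(\frac1{f(|\gamma|)}-\frac1{f(r)}\Bigr)+\frac{n(|\gamma|-\gamma_1)}{f(r)}\\
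&\le n(r+n)\Bigl(\frac1{f(r-n)}-\frac1{f(r)}\Bigr)+\frac{2n^2}{f(r)} .
\end{align*}
Along $r=2n,3n,\dots$, the differences $1/f(r-n)-1/f(r)$ are summable, while
$1/(r+n)$ is not. So the last bound has limit inferior zero, and therefore
$\liminf_{r\to\infty}\lambda(S(r,0))=0$. Choose $r_n$ with
$L_n=f(r_n)\ge2L_{n-1}$ and $\lambda(S(r_n,0))<1/n$. Then choose $\eta_n>0$
with $\lambda(S(r_n,\eta_n))<1/n$.

At $h(\gamma_n)=(L_n,0,\dots,0)$, the two terms of $Z$ with index $n$ equal
one. Each term with index $j>n$ is at most $e^{-j/2}$, whatever the later
choices. So $Z(h(\gamma_n))$ has an upper bound that does not depend on $A_n$
or on the later constants. On $B(\gamma_n,n)\setminus S(r_n,\eta_n)$ we have
$Z(h(\gamma))\ge e^{A_n\eta_n}$. The Jacobian of $h$ is bounded away from zero
and infinity on this ball. We can therefore choose $A_n$ so large that
\[
\pi_\gamma(\gamma)<\pi_\gamma(\gamma_n)/n,\qquad\gamma\in B(\gamma_n,n)\setminus S(r_n,\eta_n).
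\]

Given $R$ and $c$, the inequality in (P) now fails at $\gamma_n$ for every
$n>\max(R,1/c)$. Since $\pi_\gamma$ is continuous and positive,
Theorem~\ref{thm:crit} shows that no proposal gives a geometrically ergodic
sampler. A normal prior multiplies $\pi_\gamma$ by a fixed continuous positive
function, which is absorbed in the choice of $A_n$ in the same way as the
Jacobian.\qed

\begin{thebibliography}{99}

\bibitem[Andrieu et~al.(2024)]{alpw}
Andrieu, C., Lee, A., Power, S. and Wang, A.~Q. (2024). Explicit convergence
bounds for Metropolis Markov chains: Isoperimetry, spectral gaps and profiles.
\textit{Ann. Appl. Probab.} \textbf{34} 4022--4071.

\bibitem[Bakry et~al.(2008)]{bbcg}
Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of
the Poincar\'e inequality for a large class of probability measures including
the log-concave case. \textit{Electron. Commun. Probab.} \textbf{13} 60--66.

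\bibitem[Belloni and Chernozhukov(2009)]{bc}
Belloni, A. and Chernozhukov, V. (2009). On the computational complexity of
MCMC-based estimators in large samples. \textit{Ann. Statist.} \textbf{37}
2011--2055.

\bibitem[Bhattacharya and Jones(2023)]{bj}
Bhattacharya, R. and Jones, G.~L. (2023). Explicit constraints on the
geometric rate of convergence of random walk Metropolis--Hastings.
arXiv:2307.11644.

\bibitem[Bre\v{s}ar and Mijatovi\'c(2026)]{bm}
Bre\v{s}ar, M. and Mijatovi\'c, A. (2026). Diffeomorphic Markov chain Monte
Carlo: Fast mixing for heavy-tailed distributions. arXiv:2608.04284.

\bibitem[Clenshaw and Olver(1984)]{co}
Clenshaw, C.~W. and Olver, F.~W.~J. (1984). Beyond floating point.
\textit{J. ACM} \textbf{31} 319--328.

\bibitem[Diaconis and Ylvisaker(1979)]{dy}
Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential
families. \textit{Ann. Statist.} \textbf{7} 269--281.

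\bibitem[Grazzi et~al.(2026)]{glry}
Grazzi, S., Liu, S., Roberts, G.~O. and Yang, J. (2026). Sub-Cauchy sampling:
Escaping the dark side of the moon. arXiv:2601.11066.

\bibitem[Greene and Shiohama(1979)]{gs}
Greene, R.~E. and Shiohama, K. (1979). Diffeomorphisms and volume-preserving
embeddings of noncompact manifolds. \textit{Trans. Amer. Math. Soc.}
\textbf{255} 403--414.

\bibitem[Jarner and Hansen(2000)]{jh}
Jarner, S.~F. and Hansen, E. (2000). Geometric ergodicity of Metropolis
algorithms. \textit{Stochastic Process. Appl.} \textbf{85} 341--361.

\bibitem[Jarner and Tweedie(2003)]{jt}
Jarner, S.~F. and Tweedie, R.~L. (2003). Necessary conditions for geometric
and polynomial ergodicity of random-walk-type Markov chains.
\textit{Bernoulli} \textbf{9} 559--578.

\bibitem[Johnson and Geyer(2012)]{jg}
Johnson, L.~T. and Geyer, C.~J. (2012). Variable transformation to obtain
geometric ergodicity in the random-walk Metropolis algorithm.
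\textit{Ann. Statist.} \textbf{40} 3050--3076.

\bibitem[Johnson and Geyer(2013)]{jgc}
Johnson, L.~T. and Geyer, C.~J. (2013). Correction: Variable transformation to
obtain geometric ergodicity in the random-walk Metropolis algorithm.
\textit{Ann. Statist.} \textbf{41} 2698.

\bibitem[Lawler and Sokal(1988)]{lawler}
Lawler, G.~F. and Sokal, A.~D. (1988). Bounds on the $L^2$ spectrum for Markov
chains and Markov processes: A generalization of Cheeger's inequality.
\textit{Trans. Amer. Math. Soc.} \textbf{309} 557--580.

\bibitem[Liu and Tong(2026)]{lt}
Liu, S. and Tong, X.~T. (2026). Spectral gap of Metropolis algorithms for
non-smooth distributions under isoperimetry. arXiv:2601.21763.

\bibitem[Lov\'asz and Simonovits(1993)]{ls93}
Lov\'asz, L. and Simonovits, M. (1993). Random walks in a convex body and an
improved volume algorithm. \textit{Random Structures Algorithms} \textbf{4}
359--412.

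\bibitem[Power(2026)]{power}
Power, S. (2026). Robustness of random-walk Metropolis for steep potentials.
arXiv:2608.20279.

\bibitem[Roberts and Rosenthal(1997)]{rr}
Roberts, G.~O. and Rosenthal, J.~S. (1997). Geometric ergodicity and hybrid
Markov chains. \textit{Electron. Commun. Probab.} \textbf{2} 13--25.

\bibitem[Roberts and Tweedie(1996)]{rt}
Roberts, G.~O. and Tweedie, R.~L. (1996). Geometric convergence and central
limit theorems for multidimensional Hastings and Metropolis algorithms.
\textit{Biometrika} \textbf{83} 95--110.

\bibitem[Yang et~al.(2024)]{ylr}
Yang, J., {\L}atuszy\'nski, K. and Roberts, G.~O. (2024). Stereographic Markov
chain Monte Carlo. \textit{Ann. Statist.} \textbf{52} 2692--2713.

\end{thebibliography}

\end{document}
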